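\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\vt}{\vartheta}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sd}{\mathrm{S}^{d-1}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

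\title[Velocity averaging with heterogeneous diffusion]{Velocity averaging for diffusive transport equations with rough flux and heterogeneous diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove strong compactness of velocity averages for degenerate diffusive transport equations in which both the flux and the diffusion matrix depend on the space variable and may be discontinuous. The solutions are weakly compact in $L^q$, for any $1\le q\le\infty$, and the flux lies in the dual Lebesgue space. The proof is based on a construction of test functions with uniformly bounded gradients. We also find the optimal relation between the regularity of the diffusion in the velocity variable and the number of space derivatives allowed in the source. In particular, velocity averaging can fail for smooth coefficients if the source carries a full derivative in both variables.
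\end{abstract}

\maketitle

\section{Introduction}

Erceg, Mi\v sur and Mitrovi\'c \cite[Theorem 1]{EMM} established compactness of velocity averages for diffusive transport equations with a discontinuous flux. Their theorem has three restrictions: the solutions are bounded in $L^q$ with $q>2$, the diffusion matrix is independent of the space variable, and it has a Lipschitz square root. In this paper we remove the first two restrictions and determine how far the third one can be relaxed.

We study sequences of solutions to
\begin{equation}\label{eq}
\Div_x\bigl(f(x,\la)u_n\bigr)=\Div_x\Div_x\bigl(a(x,\la)u_n\bigr)+\Div_\la G_n+\Div_xP_n
\quad\text{in }\cD'(\Omega\times S),
\end{equation}
where $\Omega\subseteq\R^d$ and $S\subseteq\R^m$ are open and $d,m\ge1$. The vector $f$ is the flux, the positive semi-definite matrix $a$ describes the diffusion, and $\la$ is the velocity. Time, if present, is one of the coordinates of $x$. The question is whether the averages $\int\rho(\la)u_n\,d\la$ converge strongly when $(u_n)$ converges weakly.

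For $a=0$ and $f=f(\la)$ this is the classical theory of \cite{GLPS,DLM,PS}. Fluxes depending on $x$ were treated in \cite{Ger} by micro-local defect measures, and discontinuous ones in \cite{LM}. Still for $a=0$, Erceg, Karlsen and Mitrovi\'c \cite{EKM} reached all $q>1$, for $f\in L^p$ with $1/p+1/q<1$. Quantitative first order results under stronger assumptions are given in \cite{EKM2,AGV}.

The study of the case $a\ne0$ goes back to \cite{LPT}, and for coefficients independent of $x$ it was developed in \cite{TT,GH,Nar}. Nariyoshi \cite{Nar} admits sources of critical order when the range of $a(\la)$ is either trivial or a fixed subspace, provided that the boundary of $\{a=0\}$ is negligible (the nontransiency condition). In \cite{EMM} the kernel of $a(\la)$ may vary with $\la$, and $f\in L^p$ with $1/p+1/q<1$. Diffusion matrices depending on $x$ were considered by Erceg and Mitrovi\'c \cite{EM}, for sequences which satisfy, besides \eqref{eq}, a second kinetic equation coming from the chain rule for entropy solutions. We shall use nothing but \eqref{eq}.

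\smallskip
\noindent\textbf{Notation.}
We write $z=(x,\la)$. The operators $\nabla$, $\nabla^2$, $\Div$ and $D=-i\nabla$ act in $x$ unless another variable is indicated, and so does the Hardy--Littlewood maximal operator $\cM$. The products $\xi\cdot\eta$ of vectors and $A:B$ of matrices are bilinear, $|A|$ is the operator norm, and $\one_F$ is the characteristic function of $F$. The conjugate exponent of $q$ is $q'$, the norm of $L^p(\R^d)$ is $\|\cdot\|_p$, and $H^{s,r}$ is the Bessel potential space.

The \emph{spectrum} of a function is the support of its Fourier transform in $x$. We fix $\chi\in C_c^\infty(B(0,2);[0,1])$ equal to $1$ on $B(0,1)$, and put $E_j=\chi(2^{-j}D)$ and $\Delta_j=E_j-E_{j-1}$.

\smallskip
\noindent\textbf{Assumptions}
\begin{itemize}
\item[a)] For some $q\in[1,\infty]$, $u_n\rightharpoonup0$ weakly in $L^q_{loc}(\Omega\times S)$ (weakly-$\star$ if $q=\infty$).
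\item[b)] $a=\sigma^T\sigma$, where $\sigma:\Omega\times S\to\R^{d\times d}$ and a number $s$ satisfy \emph{one} of the following two conditions:
\begin{itemize}
\item[b1)] $s=1/2$, $\sigma\in L^{2q'}_{loc}$, and for a.e.~$z$
\[
\limsup_{t\to0^+}\frac1t\Bigl(t^{-d-m}\int_{B(z,t)}|\sigma(z')-\sigma(z)|^{2q'}dz'\Bigr)^{1/(2q')}<\infty ,
\]
the mean being replaced by the essential supremum if $q=1$;
\item[b2)] $0\le s<1$, $\sigma$ and $\nabla\sigma$ are continuous, and $(a(x,\la)\xi\cdot\xi)^{1-s}$ is locally Lipschitz in $\la$, locally uniformly in $(x,\xi)\in\Omega\times\Sd$.
\end{itemize}
\item[c)] $f\in L^{q'}_{loc}(\Omega\times S;\R^d)$, and for a.e.~$x\in\Omega$
\begin{equation}\label{nd}
\sup_{\xi\in\Sd}\meas\bigl\{\la\in S:\ (f-\Div a)(x,\la)\cdot\xi=a(x,\la)\xi\cdot\xi=0\bigr\}=0 .
\end{equation}
\item[d)] $G_n=G_n'+G_n''$, where $G_n'\to0$ in $L^r_{loc}(S;H^{-s,r}_{loc}(\Omega))$ for some $r\in(1,\infty)$, and $(G_n'')$ is a locally bounded sequence of Radon measures on $\Omega\times S$. If $s=0$, then $G_n''=0$.
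\item[e)] $P_n\to0$ in $L^1_{loc}(\Omega\times S)$.
\end{itemize}
Under (b1) the matrix $a$ is approximately differentiable almost everywhere (see Lemma \ref{lusin}), and $\Div a$ in \eqref{nd} is formed with the approximate derivatives.

\begin{theorem}\label{main}
Let $(u_n)$ solve \eqref{eq} and let (a)--(e) hold. Then for every compactly supported $\rho\in L^\infty(S)$,
\[
\int_S\rho(\la)u_n(x,\la)\,d\la\longrightarrow0\quad\text{strongly in }L^1_{loc}(\Omega).
\]
\end{theorem}

For $a=a(\la)$, condition \eqref{nd} is the non-degeneracy condition of \cite{EMM}. Thus (b1) contains \cite[Theorem 1]{EMM}, and (b2) with $s=0$ contains \cite[Corollary 3]{EMM}. The exponents $q'$ and $2q'$ are the smallest ones which guarantee that $fu_n$ and $au_n$ are locally integrable.

If the diffusion does not depend on the velocity, the source may contain any number of velocity derivatives.

\begin{corollary}\label{cor}
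Assume (a), (b1), (c) and $\sigma=\sigma(x)$. Then the conclusion of Theorem \ref{main} holds if the last two terms in \eqref{eq} are replaced by $\sum_{|\alpha|\le l}\pa_\la^\alpha\Div P_{n,\alpha}$, where $l$ is fixed and $P_{n,\alpha}\to0$ in $L^1_{loc}$.
\end{corollary}

For $a=0$ this extends the deterministic theorem of \cite{EKM} to the endpoints $q=1$ and $1/p+1/q=1$. When $a$ depends on $\la$ no such statement is possible, and the balance between (b) and (d) is optimal. This can be seen already on the equation
\begin{equation}\label{model}
\pa_tu_n+\la\,\pa_yu_n=\alpha(\la)\,\pa_y^2u_n+\pa_\la G_n,\qquad (t,y,\la)\in\R^3,
\end{equation}
which satisfies \eqref{nd} for every $\alpha\ge0$.

\begin{theorem}\label{sharp}
Let $s\in[0,1]$, and let $\varpi$ be a concave modulus of continuity with $\varpi(\tau)/\tau\to\infty$ as $\tau\to0^+$. There are a compactly supported $\alpha\ge0$ and solutions to \eqref{model}, supported in $\{0\le\la\le1\}$, such that $u_n\rightharpoonup0$ weakly-$\star$ in $L^\infty$, $G_n\to0$ in $L^r_{loc}(\R;H^{-s,r}_{loc}(\R^2))$ for all $r\in(1,\infty)$, and no subsequence of $(\int u_n\,d\la)$ converges in $L^1_{loc}$. Moreover:
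\begin{itemize}
\item[(i)] if $s<1$, then $\alpha^{1-s}$ has the modulus of continuity $\varpi$, and $\alpha$ lies in the H\"older space $C^\tau$ for every $\tau<1/(1-s)$;
\item[(ii)] if $s=1$, then $\alpha\in C^\infty$.
\end{itemize}
\end{theorem}

Hence the Lipschitz conditions in (b) cannot be replaced by any such weaker modulus. The case $s=1/2$ answers in the negative the question, left open in \cite[Section 4]{EMM}, whether Lipschitz continuity of $a$ alone suffices in their theorem. For $s>1/2$ we have $\alpha\in C^2$, so $\sqrt\alpha$ is Lipschitz, and therefore the value $1/2$ in (b1) cannot be increased. Part (ii) shows that the nontransiency condition cannot be omitted from \cite[Theorem 2.1]{Nar}; see also Remark \ref{supp}.

\begin{example}
Condition (b1) holds for every locally bounded $\sigma$ which is differentiable almost everywhere. This includes piecewise Lipschitz matrices with jumps in $x$ or $\la$. By the Poincar\'e inequality and the Lebesgue differentiation theorem, it also holds for $\sigma\in W^{1,2q'}_{loc}(\Omega\times S)$. For bounded solutions it is thus enough to have $f\in L^1_{loc}$ and $\sigma\in W^{1,2}_{loc}$.
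\end{example}

\begin{example}
The vector $f-\Div a$ is the flux of \eqref{eq} when the diffusion is written as $\Div(a\nabla u_n)$. It cannot be replaced by $f$ in \eqref{nd}. On $\R^2\setminus\{0\}$ take $X=(-x_2,x_1)$, $a=X\otimes X$ and $f=\Div a=-x$. Then $f\cdot\xi$ and $a\xi\cdot\xi$ have no common zero $\xi\neq0$, but $u_n=\cos(n|x|)$ solves \eqref{eq} with $G_n=0$ and $P_n=0$.
\end{example}

\begin{remark}
If $(u_n)$ is only weakly precompact, and $(G_n')$ and $(P_n)$ are strongly precompact, we may subtract the limits along a subsequence. Theorem \ref{main} then gives strong precompactness of the averages.
\end{remark}

Let us outline the method. As in \cite{EMM}, it suffices to show that $u_nv_n\rightharpoonup0$ for every bounded, weakly null sequence $(v_n(x))$. To this end we solve the adjoint equation approximately, with right-hand side $v_n$. Since $fu_n$ is merely integrable, the solutions must have bounded gradients, which Fourier multipliers do not provide. We proceed in three steps.
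\begin{itemize}
\item We remove from $v_n$ the frequencies close to the degenerate directions, while keeping an $L^\infty$ bound which is independent of the aperture of the removed cone. The argument is an adaptation of Bourgain's \cite{Bou}.
\item On each remaining dyadic shell we invert the adjoint operator. The coefficients cannot be frozen, because their variation is of the same order as the transport term. Instead we add a term which makes the operator uniformly elliptic in a slowly varying metric, in the sense of \cite{Hor}, and use weighted estimates of Agmon type.
\item We sum over the shells, stopping where the gradient becomes large. This is a second order, anisotropic version of the Lipschitz truncation of \cite{AF}, which was combined with equi-integrability in the div--curl lemma of \cite{CDM}.
\end{itemize}
Only the classical H-measure of $(v_n)$ is needed. We recall it in the form we shall use.

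\begin{theorem}[\cite{Ger,Tar}]\label{Hm}
Let $v_n\rightharpoonup0$ in $L^2(\R^d)$, with supports in a fixed compact set. Along a subsequence there is a finite measure $\mu\ge0$ on $\R^d\times\Sd$ such that
\[
\|\psi(D/|D|)(\varphi v_n)\|_2^2\longrightarrow\int|\varphi(x)|^2|\psi(\xi)|^2d\mu,
\qquad\varphi\in C_c(\R^d),\ \psi\in C(\Sd).
\]
\end{theorem}

If $|v_n|\le1$, the choice $\psi=1$ shows that the $x$-marginal of $\mu$ is dominated by the Lebesgue measure. The formula then extends by density to $\varphi\in L^2$.

Section \ref{sec:inv} contains the inversion on a dyadic shell, and Section \ref{sec:test} the construction of the test functions. Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{sec:proof}, and Theorem \ref{sharp} in Section \ref{sec:sharp}. Two auxiliary lemmata are proved in the Appendix.

\section{Results on the adjoint operator}\label{sec:inv}

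Put $\nu=1-s$ and $\nu_0=\min\{\nu,1/2\}$. As (d) is local, we may decrease $r$, so we assume that $r'=2k$ for an integer $k\ge2$.

We call a pair $(f,\sigma)$, defined on all of $\R^{d+m}$, \emph{regular} if $f$, $\sigma$ and $\nabla\sigma$ are bounded and uniformly continuous, and
\begin{equation}\label{reg}
\bigl||\sigma(x,\la)\xi|^{2\nu}-|\sigma(x,\la')\xi|^{2\nu}\bigr|\le C|\la-\la'|\,|\xi|^{2\nu}.
\end{equation}
Then $a=\sigma^T\sigma$ is Lipschitz in $z$. In this section and the next one, a regular pair is fixed, and constants may depend on it and on $d,m,s,k$. We write
\[
\cL_b=-a:\nabla^2-b\cdot\nabla,\qquad N(z)\xi=\bigl((f-\Div a)(z)\cdot\xi,\ \sigma(z)\xi\bigr).
\]

The geometry which corresponds to frequencies of size $1/h$, $0<h\le1$, is given by
\[
R_h(z)=\bigl(h^2I_d+ha(z)\bigr)^{1/2},\qquad \bR_h(z)=\operatorname{diag}\bigl(R_h(z),h^\nu I_m\bigr).
\]
Note that $|R_h\xi|^2=h^2|\xi|^2+h|\sigma\xi|^2$. Let $\varrho_h$ be the distance on $\R^{d+m}$ for which a curve $c$ has length $\int|\bR_h(c)^{-1}\dot c|$. The functions which are $1$-Lipschitz for $\varrho_h$ are the Lipschitz functions $\psi$ with $|\bR_h\nabla_z\psi|\le1$ a.e. The next lemma is proved in the Appendix.

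\begin{lemma}\label{geom}
The following holds with constants independent of $h$.
\begin{itemize}
\item[(i)] $|R_h(z')R_h(z)^{-1}|\le C\bigl(1+h^{-1/2}|x-x'|+(h^{-\nu}|\la-\la'|)^{1/(2\nu)}\bigr)$.
\item[(ii)] If $t=|\bR_h(z)^{-1}(z'-z)|$ and $\varrho=\varrho_h(z,z')$, then $t\le C\varrho(1+\varrho)^{1/\nu}$, $\varrho\le Ct(1+t)^{1/\nu}$, and $h^{-1/2}|x-x'|+h^{-\nu}|\la-\la'|\le C\min\{t,\varrho\}$.
\item[(iii)] $\bR_{h/2}^2\le2^{-2\nu_0}\bR_h^2$, and so $\varrho_{h/2}\ge2^{\nu_0}\varrho_h$.
\item[(iv)] $h|R_h(z)^{-1}(a(x,\la')-a(x,\la))R_h(z)^{-1}|\le Ch^{-\nu}|\la-\la'|$ for $|\la-\la'|\le h^\nu$.
\item[(v)] For every non-empty closed set $F$ there is a smooth $\phi$ with values in $[0,1]$, equal to $1$ where $\varrho_h(\cdot,F)\le1$ and to $0$ where $\varrho_h(\cdot,F)\ge C$, such that $|\bR_h\nabla_z\phi|+|\bR_h\nabla_z^2\phi\,\bR_h|\le C$. Here $C$ is independent of $F$.
\end{itemize}
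\end{lemma}

Let $t_0=\max\{k,1+1/\nu\}$. For fixed $h$, $\la$ and $T\ge1$, a \emph{$T$-weight} is a bounded function on $\R^d$ of the form $W=(T+\psi)^t$, where $|t|\le t_0$, $\psi\ge0$ is Lipschitz and $|R_h(\cdot,\la)\nabla\psi|\le1$. Increasing $T$ shrinks this class. Every $T$-weight satisfies
\begin{equation}\label{weight}
|R_h\nabla\log W|\le\frac{t_0}T,\qquad \frac{W(x)}{W(y)}\le\Bigl(1+\frac{|x-y|}{hT}\Bigr)^{t_0}.
\end{equation}
In particular, for $\zeta\in C_c^\infty(\R^d)$ the operators $\zeta(hD)$ are uniformly bounded in the norms $\|W\cdot\|_p$.

We first invert $\cL_b$ near a frequency at which the transport part does not vanish.

\begin{lemma}\label{cell}
Given $\xi_0\in\R^d$ and $c,L>0$, there are $\kappa\in(0,1/8)$ and $T,C\geq 1$ with the following property. Let $h\in(0,1]$, and let $b:\R^{d+m}\to\R^d$ satisfy
\[
\operatorname{Lip}b\le h^{-\nu_0},\qquad|b-\Div a|\le L,\qquad|(b-\Div a)\cdot\xi_0|\ge c .
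\]
Let $w\in L^2(\R^d)$, $|w|\le1$, have spectrum in $\{|h\xi-\xi_0|\le\kappa\}$. Then there is $\vt(x,\la)$, Lipschitz together with all its $x$-derivatives and with spectrum in $\{|h\xi-\xi_0|\le2\kappa\}$, such that, with $g=h^\nu\nabla_\la\vt$,
\begin{gather}
|h\cL_b\vt-w|\le Ch^{1/2},\label{e1}\\
|\vt|+|\bR_h\nabla_z\vt|+h|\bR_h\nabla_z\nabla\vt|+|R_h\nabla g|\le C,\label{e2}\\
\|W\vt(\cdot,\la)\|_2+\|Wg(\cdot,\la)\|_2\le C\|Ww\|_2 .\label{e3}
\end{gather}
The last estimate holds for a.e.~$\la$ and all $T$-weights $W$.
\end{lemma}

\begin{proof}
For a constant $K\ge1$ to be chosen, define
\begin{gather*}
\Pi=\chi\Bigl(\frac{hD-\xi_0}{\kappa}\Bigr),\qquad
Z=K|hD-\xi_0|^2\chi\Bigl(\frac{hD-\xi_0}{2\kappa}\Bigr),\\
\cH=h\cL_b+K|hD-\xi_0|^2-Z .
\end{gather*}
Then $\Pi w=w$ and $\Pi\cH=\Pi h\cL_b$. We shall solve $\cH v=w$ for each $\la$ and take $\vt=\Pi v$. Below, $p\in\{2,2d\}$ and $W$ is a $T$-weight.

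\emph{Step 1: the basic estimate.} We claim that for suitable $K,\kappa,T$,
\begin{equation}\label{basic}
\|Wv\|_p\le C\|W(\cH+\tau)v\|_p,\qquad v\in W^{2,p}(\R^d),\ \tau\ge0 .
\end{equation}
Put $\beta=b-\Div a$ and $\cV=\bigl(h^{1/2}\sigma\nabla,\ K^{1/2}(h\nabla-i\xi_0)\bigr)$, so that
\[
\cH+Z=\cV^*\cV-\beta\cdot(h\nabla-i\xi_0)-i\beta\cdot\xi_0 .
\]
By continuity, $\beta\cdot\xi_0$ has a constant sign. Each component $\cV_l$ is a real vector field plus an imaginary constant. Hence, writing $\bar v\,\cV_lv/|v|=y_1+iy_2$, we have
\[
\cV_lv\,\overline{\cV_l(|v|^{p-2}v)}=|v|^{p-2}\bigl((p-1)y_1^2+y_2^2+i(p-2)y_1y_2\bigr).
\]
Set
\begin{gather*}
A_0=\int W^p|v|^p,\qquad A_1=\int W^p|v|^{p-2}|\cV v|^2,\\
A_2=\|W(\cH+\tau+Z)v\|_p\,A_0^{1-1/p},\qquad \eta=LK^{-1/2}+pt_0K^{1/2}T^{-1}.
\end{gather*}
We multiply $(\cH+\tau+Z)v$ by $W^p|v|^{p-2}\bar v$ and integrate. The term with $\beta\cdot(h\nabla-i\xi_0)$ and the term with $\nabla W$ are together at most $\eta(A_0A_1)^{1/2}$. The real and the imaginary part give, respectively,
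\[
A_1\le\eta(A_0A_1)^{1/2}+A_2,\qquad cA_0\le\tfrac p2A_1+\eta(A_0A_1)^{1/2}+A_2 .
\]
The first inequality implies $A_1\le\eta^2A_0+2A_2$, and then the second one implies $cA_0\le(p+2)(\eta^2A_0+A_2)$.

The modulus of the kernel of $Z$ is $K\kappa^2(\kappa/h)^d|\zeta(\kappa x/h)|$, for a fixed Schwartz function $\zeta$. If $T\ge1/\kappa$, then \eqref{weight} gives $\|WZv\|_p\le C_0K\kappa^2\|Wv\|_p$, where $C_0$ depends only on $\chi$ and $t_0$. We choose first $K$ large, then $\kappa$ small, and then $T\geq1/\kappa$ large, so that $(p+2)(\eta^2+C_0K\kappa^2)\le c/2$. This proves \eqref{basic}.

\emph{Step 2: derivatives and solvability.} Write $R=R_h(\cdot,\la)$ and
\[
\cD v=|v|+|R\nabla v|+|R\nabla^2v\,R|,\qquad B_t(x_0)=x_0+R(x_0)B(0,t).
\]
By Lemma \ref{geom}(i),(ii), on $B_2(x_0)$ the matrix $R$ and the weight $W$ are comparable with their values at $x_0$. In the variable $y=R(x_0)^{-1}(x-x_0)$, the matrix of the principal part of $\cH+Z$ is $Y^TY$, where
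\[
Y=\begin{pmatrix}h^{1/2}\sigma(x,\la)\\ K^{1/2}hI_d\end{pmatrix}R(x_0)^{-1}.
\]
Since $|R|\le Ch^{1/2}$ and $|R^{-1}|\le h^{-1}$, on $\{|y|\le2\}$ this real matrix is bounded, elliptic and Lipschitz in $y$, uniformly in $h,x_0,\la$. The lower order coefficients are uniformly bounded. We apply the interior $W^{2,p}$ estimate \cite[Theorem 9.11]{GT}; the lower order terms are absorbed by interpolation, so they may be complex. This gives
\[
\int_{B_1(x_0)}(\cD v)^p\le C\int_{B_2(x_0)}\bigl(|(\cH+Z)v|^p+|v|^p\bigr).
\]
Multiply by $W(x_0)^p/\det R(x_0)$ and integrate in $x_0$. For $t=1,2$ the set $\{x_0:x\in B_t(x_0)\}$ lies between $B_{1/C}(x)$ and $B_C(x)$. Using \eqref{basic}, we get
\begin{equation}\label{second}
\|W\cD v\|_p\le C\|W\cH v\|_p .
\end{equation}

For fixed $h$ and $\la$, the operator $\cH+Z$ is uniformly elliptic on $\R^d$ and $Z$ is bounded. Hence $\cH+\tau$ is an isomorphism from $\mathcal X=W^{2,2}\cap W^{2,2d}$ onto $L^2\cap L^{2d}$ for large $\tau$. By \eqref{basic} and \eqref{second} with $W=1$, and the method of continuity, so is $\cH$.

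\emph{Step 3: dependence on $\la$.} Let $v_\la=\cH_\la^{-1}w$. As $a$ and $b$ are Lipschitz, $\la\mapsto v_\la$ is Lipschitz with values in the reflexive space $\mathcal X$, and thus differentiable almost everywhere. Let $\la$ be a point of differentiability. For $|\la'-\la|\le h^\nu$, Lemma \ref{geom}(iv) gives
\[
|\cH_\la(v_{\la'}-v_\la)|=|(\cH_\la-\cH_{\la'})v_{\la'}|\le Ch^{-\nu}|\la'-\la|\,\cD v_{\la'},
\]
with $\cD$ taken at $\la$. So $v'=h^\nu\nabla_\la v$ satisfies $|\cH v'|\le C\cD v$. Two applications of \eqref{second} yield
\begin{equation}\label{both}
\|W\cD v\|_p+\|W\cD v'\|_p\le C\|Ww\|_p .
\end{equation}
For $p=2$ this implies \eqref{e3}.

Next take $p=2d$ and $W=\bigl(T+\varrho_h((\cdot,\la),(x_0,\la))\bigr)^{-1-1/\nu}$. By Lemma \ref{geom}(ii), $W\ge1/C$ on $B_1(x_0)$ and $W\le C(1+|R(x_0)^{-1}(x-x_0)|)^{-1}$. Hence $\|Ww\|_p^p\le C\det R(x_0)$. From \eqref{both} and the embedding $W^{2,2d}\subset C^1$ in the variable $y$, we obtain
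\begin{equation}\label{sup}
|v|+|R\nabla v|+|v'|+|R\nabla v'|\le C .
\end{equation}
The operators $\Pi$ and $h\nabla\Pi$ are convolutions with Schwartz kernels of width $h$, and $|R(x)R(y)^{-1}|\le C(1+|x-y|/h)$. They therefore preserve the bounds \eqref{sup}, which gives \eqref{e2}. The same argument shows that all $x$-derivatives of $\vt$ are Lipschitz.

\emph{Step 4: the error.} Let $\pi_h$ be the kernel of $\Pi$. Since $w=\Pi h\cL_bv$, the value of $h\cL_b\vt-w$ at $x$ is
\[
h\int\pi_h(x-y)\Bigl((a(y)-a(x)):\nabla^2v(y)+(b(y)-b(x))\cdot\nabla v(y)\Bigr)dy .
\]
As $|\nabla v|\le C/h$, the part containing $b$ is at most $Ch\operatorname{Lip}b\le Ch^{1/2}$. In the other part we write
\[
(a(y)-a(x)):\nabla^2v=\sum_{l,i,j}(\sigma_{li}(y)-\sigma_{li}(x))(\sigma_{lj}(y)+\sigma_{lj}(x))\,\pa_i\pa_jv
\]
and integrate by parts in $y_i$. If the derivative falls on $\sigma_{lj}(y)$, the result is $O(h)$. For the remaining term we use
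\begin{gather*}
\bigl|\nabla_y\bigl(\pi_h(x-y)(\sigma(y)-\sigma(x))\bigr)\bigr|\le Ch^{-d}(1+|x-y|/h)^{-d-2},\\
|(\sigma(y)+\sigma(x))\nabla v(y)|\le C(h^{-1/2}+|x-y|/h),
\end{gather*}
and get $O(h^{1/2})$. This proves \eqref{e1}.
\end{proof}

By \eqref{e2}, a drift in the range of $a$ is a negligible perturbation. This allows us to treat the elliptic directions in the same way.

\begin{lemma}\label{shell}
Let $\Gamma\subseteq\R^d$ be a closed cone, and let $N(z_0)\xi\ne0$ for all $\xi\in\Gamma\setminus\{0\}$. There are an open neighbourhood $U$ of $z_0$ and constants $T,C$ with the following property. For every small $\eps>0$ there are a field $f_\eps$ with $|f_\eps-f|\le\eps$ and a number $h_\eps>0$ such that, if $h\le h_\eps$ and $w\in L^2$, $|w|\le1$, has spectrum in $\Gamma\cap\{1/2\le h|\xi|\le2\}$, then some $\vt$ with spectrum in $\{1/4\le h|\xi|\le4\}$ has the regularity stated in Lemma \ref{cell} and satisfies \eqref{e2}, \eqref{e3} and
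\begin{equation}\label{e4}
|h\cL_{f_\eps}\vt-w|\le Ch^{1/2}\quad\text{on }U.
\end{equation}
\end{lemma}

\begin{proof}
Let $f_\eps$ and $c_\eps$ be Lipschitz fields within uniform distance $\eps$ of $f$ and $\Div a$. Fix $\xi_0$ in the compact set $\Gamma\cap\{1/2\le|\xi|\le2\}$. For one of the vectors $e=0$ and $e=\xi_0$, the field $\beta=f-\Div a+ae$ satisfies $\beta(z_0)\cdot\xi_0\ne0$. With a smooth cut-off $0\le\zeta\le1$ equal to $1$ near $z_0$, put
\[
b=\zeta(f_\eps+ae)+(1-\zeta)(c_\eps+\beta(z_0)).
\]
Then $|b-\Div a-\beta(z_0)|\le\zeta|\beta-\beta(z_0)|+\eps$. If the support of $\zeta$ is small, then for small $\eps$ and $h\le h_\eps$ Lemma \ref{cell} applies, with $c$ and $L$ independent of $\eps$. Where $\zeta=1$, the resulting function satisfies
\[
h|(\cL_b-\cL_{f_\eps})\vt|=h|\sigma e\cdot\sigma\nabla\vt|\le Ch^{1/2}.
\]
Cover the compact set by finitely many of the balls $B(\xi_0,\kappa(\xi_0))$. Split $w$ by a subordinate smooth partition of unity in $h\xi$, and add the corresponding solutions. We take for $U$ a neighbourhood on which all the cut-offs $\zeta$ equal $1$, and for $T$ the largest of the values obtained.
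\end{proof}

\section{Adaptive test functions}\label{sec:test}

The sum of the solutions given by Lemma \ref{shell} over many shells need not have a bounded gradient. We now truncate this sum at a scale which depends on the point.

\begin{proposition}\label{test}
In the setting of Lemma \ref{shell}, let $F\subset\R^{d+m}$ be compact and $\Lambda\ge1$. Let $w$ have spectrum in $\Gamma$ and $\|w\|_2+\|w\|_\infty\le1$. Let $1\le j_0\le j_1$ with $2^{-j_0}\le h_\eps$, and put $w^\flat=(E_{j_1}-E_{j_0-1})w$.

Then there are a compact set $F'\subseteq F$ with $\meas(F\setminus F')\le C\Lambda^{-2}$ and a function $\theta=\sum_{j=j_0}^{j_1}\theta_j$, Lipschitz together with all its $x$-derivatives, such that:
\begin{itemize}
\item[(i)] with $h=2^{-j}$, $\theta_j$ is supported in $\{\varrho_h(\cdot,F)\le C\}$, and
\[
h^{-1}|\theta_j|+h^{-1}|\bR_h\nabla_z\theta_j|+|R_h\nabla^2\theta_j|\le C;
\]
\item[(ii)] $|\nabla\theta|\le C\Lambda$;
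\item[(iii)] $|\cL_{f_\eps}\theta-w^\flat|\le C2^{-j_0/2}+C\one_{U\setminus F'}$ on $U$;
\item[(iv)] $\|\nabla_\la(\varphi\theta)\|_{L^{r'}(\R^m;H^{s,r'}(\R^d))}\le C_\varphi$ for every $\varphi\in C_c^\infty(\R^{d+m})$.
\end{itemize}
The constants do not depend on $w$, $j_0$, $j_1$, $\eps$ or $\Lambda$.
\end{proposition}

\begin{proof}
All sums run over $j_0\le j\le j_1$, and $h_j=2^{-j}$. The functions $w_j=\Delta_jw$ are uniformly bounded. Let $\vt_j$ and $g_j=h_j^\nu\nabla_\la\vt_j$ correspond to them by Lemma \ref{shell}.

If functions $y_j$ are uniformly bounded and have spectra in $\{2^{j-2}\le|\xi|\le2^{j+2}\}$, then $\sum_{j\le J}y_j$ and $E_J\sum_jy_j$ differ by a bounded number of bounded terms. Hence
\begin{equation}\label{max}
\max_J\Bigl|\sum_{j\le J}y_j\Bigr|\le C\cM\Bigl(\sum_jy_j\Bigr)+C .
\end{equation}
Define
\[
F'=\Bigl\{z\in F:\ \max_J\Bigl|\sum_{j\le J}h_j\nabla\vt_j(z)\Bigr|\le\Lambda\Bigr\}.
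\]
By Plancherel's theorem and \eqref{e3} with $W=1$, we have $\|\sum_jh_j\nabla\vt_j(\cdot,\la)\|_2\le C$. The bound on $\meas(F\setminus F')$ follows from \eqref{max}, the maximal theorem and Chebyshev's inequality.

If $F'$ is empty, take $\theta=0$. Otherwise let $\phi_j$ be given by Lemma \ref{geom}(v) for $F'$ and $h_j$, and put
\[
\theta_j=h_j\phi_j\vt_j .
\]
Then (i) follows from \eqref{e2} and the Leibniz rule.

Every $\phi_j$ equals $1$ near $F'$, so (ii) and (iii) hold on $F'$ by the definition of $F'$ and \eqref{e4}. For $z\notin F'$, let $J=J(z)$ be the largest integer $j\ge0$ with $\varrho_{h_j}(z,F')<1$, or $-1$ if there is none. On $F'$ put $J=\infty$. By Lemma \ref{geom}(iii) there is a constant $J_*$ such that, near $z$,
\begin{equation}\label{stop}
\phi_j=1\quad\text{for }j\le J,\qquad\phi_j=0\quad\text{for }j>J+J_* .
\end{equation}
If $0\le J<\infty$, choose $z'\in F'$ with $\varrho_{h_J}(z,z')<1$. By \eqref{e2},
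\[
\Bigl|\sum_{j\le J}h_j\nabla\vt_j(z)\Bigr|\le\Lambda+C\sum_{j\le J}\varrho_{h_j}(z,z')\le\Lambda+C\sum_{j\le J}2^{-\nu_0(J-j)}\le\Lambda+C .
\]
At most $J_*$ further terms contribute to $\nabla\theta(z)$, each of them bounded by (i). This proves (ii).

On $U$, each of the functions
\[
\cL_{f_\eps}\theta_j=\phi_jh_j\cL_{f_\eps}\vt_j-2h_j\,\sigma\nabla\phi_j\cdot\sigma\nabla\vt_j+h_j\vt_j\cL_{f_\eps}\phi_j
\]
is bounded by $C$. By \eqref{stop} and \eqref{e4}, $\cL_{f_\eps}\theta=\sum_{j\le J}w_j+O(1)$ on $U\setminus F'$. This sum telescopes, so it is bounded by $C\|w\|_\infty$, as is $w^\flat$. This proves (iii).

For (iv) we first show that for a.e.~$\la$
\begin{equation}\label{square}
\Bigl\|\Bigl(\sum_j|g_j(\cdot,\la)|^2\Bigr)^{1/2}\Bigr\|_{2k}\le C .
\end{equation}
Let $\Sigma_j=\sum_{i\le j}|g_i|^2$ and $\Sigma=\Sigma_{j_1}\in L^1\cap L^\infty(\R^d)$. By \eqref{e2} and Lemma \ref{geom}(iii), $|R_{h_j}\nabla\Sigma_j|\le C\sum_{i\le j}2^{-\nu_0(j-i)}\le C_1$. Therefore $(T+\Sigma_j/C_1)^{(k-1)/2}$ is a $T$-weight for $h_j$. From \eqref{e3}, H\"older's inequality and the Littlewood--Paley inequality for $w$ we get
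\[
\int\Sigma^k\le k\sum_j\int|g_j|^2\Sigma_j^{k-1}\le C\int\sum_j|w_j|^2\,(1+\Sigma^{k-1})\le C+C\|\Sigma\|_k^{k-1}.
\]
This implies \eqref{square}.

Now $\nabla_\la(\varphi\theta)=\sum_j2^{-js}\eta_j$, where
\[
\eta_j=\varphi\phi_jg_j+h_j^\nu\vt_j(\varphi\nabla_\la\phi_j+\phi_j\nabla_\la\varphi).
\]
The location of the spectrum of $g_j$ gives $h_j|\nabla g_j|\le C\cM g_j$. With \eqref{stop} this yields
\[
\eta_j^*:=|\eta_j|+h_j|\nabla\eta_j|\le C_\varphi\one_{\supp\varphi}\bigl(\cM g_j+\one_{\{J<j\le J+J_*\}}+h_j^\nu\bigr).
\]
By \eqref{square} and the Fefferman--Stein vector-valued maximal inequality \cite{Gra}, the sequence $(\eta_j^*)$ has norm at most $C_\varphi$ in $L^{2k}(\R^{d+m};\ell^2)$.

Let $s>0$. We have $|E_0\eta_j|\le C\cM\eta_j^*$ and, for $l\ge1$,
\[
2^{(l-j)s}|\Delta_l\eta_j|\le C\min\bigl\{2^{(l-j)s},2^{(l-j)(s-1)}\bigr\}\cM\eta_j^* .
\]
Since $0<s<1$, the minimum is summable in $l-j$. Thus (iv) follows from the Fefferman--Stein inequality and the Littlewood--Paley characterisation of $H^{s,2k}$.

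If $s=0$, then \eqref{stop} and \eqref{max} give $|\sum_j\eta_j|\le C_\varphi\one_{\supp\varphi}(1+\cM\sum_jg_j)$. The spectra of the $g_j$ lie in dyadic shells, so \eqref{square} implies $\|\sum_jg_j\|_{2k}\le C$, and (iv) follows again.
\end{proof}

Proposition \ref{test} requires a bounded function whose spectrum avoids the degenerate directions. Such functions are supplied by the next lemma, which is proved in the Appendix. It is essential that its constant does not depend on $\delta$.

\begin{lemma}\label{correct}
Let $N$ be a real matrix with $d$ columns and $\delta>0$. There is $\psi\in C(\Sd;[0,1])$, vanishing where $|N\xi|\ge2\delta$, with the following property. For every $v\in L^2(\R^d)$ with $|v|\le1$ there is $w\in L^2(\R^d)$, with spectrum in $\Gamma=\{|N\xi|\ge\delta|\xi|\}$, such that
\[
\|w\|_\infty\le C_d,\qquad\|v-w\|_2\le C_d\|\psi(D/|D|)v\|_2 .
\]
The constant $C_d$ depends only on $d$.
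\end{lemma}

\section{Proof of the main theorem}\label{sec:proof}

We return to coefficients which satisfy only (b) and (c), and fix an open box $B\subset\subset\Omega\times S$. For every $H\in L^{q'}(B)$, the sequence $(Hu_n)$ is equi-integrable on $B$. For $q>1$ this follows from H\"older's inequality, and for $q=1$ from the Dunford--Pettis theorem.

We begin by comparing the coefficients with regular ones. In the case (b1) this is an argument of Calder\'on and Zygmund \cite{CZ}.

\begin{lemma}\label{lusin}
There are compact sets $F\subset B$, with $\meas(B\setminus F)$ arbitrarily small, for which the following holds. There are a regular pair $(\tilde f,\tilde\sigma)$ and $\gamma\in L^{2q'}(B)$ such that, with $\tilde a=\tilde\sigma^T\tilde\sigma$,
\[
f=\tilde f,\quad\Div a=\Div\tilde a\quad\text{a.e.~on }F,\qquad
|\sigma-\tilde\sigma|\le\gamma\dist(\cdot,F)\quad\text{a.e.~on }B .
\]
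In the case (b2) one can take $\gamma=0$.
\end{lemma}

\begin{proof}
Lusin's theorem provides $\tilde f\in C_c$. Under (b2) put $\tilde\sigma(x,\la)=\zeta(x)\sigma(x,\pi(\la))$. Here $\zeta\in C_c^\infty(\Omega;[0,1])$ equals $1$ on the $x$-projection of $B$, and $\pi$ is the nearest point map onto the closure of its $\la$-projection.

Assume (b1). After multiplying $\sigma$ by a smooth cut-off equal to $1$ on $B$, we may regard it as compactly supported in $\R^{d+m}$. Then the supremum over all $t>0$ of the quantity in (b1) is finite a.e. Hence it is bounded by a constant $M$ on a compact set $F_0\subset B$ of almost full measure.

For $z,z'\in F_0$, averaging over $B(z,|z-z'|)$ gives $|\sigma(z)-\sigma(z')|\le CM|z-z'|$. Thus $\sigma|_{F_0}$ has a Lipschitz extension. A Lipschitz map agrees with a $C^1$ map outside a set of arbitrarily small measure \cite[Section 6.6]{EG}. So $\sigma=\tilde\sigma\in C_c^1$ and $f=\tilde f$ on a compact set $F\subseteq F_0$ of almost full measure. As $\nu=1/2$, the pair $(\tilde f,\tilde\sigma)$ is regular. At the density points of $F$, the differential of $\tilde a$ is the approximate differential of $a$.

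Finally, a Whitney cube $Q$ of the complement of $F$, with side $l$, lies in a ball of radius $Cl$ centred on $F$. The $L^{2q'}$ mean of $\sigma-\tilde\sigma$ over $Q$ is therefore at most $Cl$, while $\dist(\cdot,F)\ge l/C$ on $Q$. Summing over the cubes which meet $B$ (or taking the supremum if $q=1$), we get $|\sigma-\tilde\sigma|/\dist(\cdot,F)\in L^{2q'}(B\setminus F)$.
\end{proof}

Fix such a set $F$. From now on $N$ and $\cL_b$ refer to the regular pair $(\tilde f,\tilde\sigma)$, while $\cL=-a:\nabla^2-f\cdot\nabla$ has the original coefficients. The following localisation principle is the only place where the equation is used.

\begin{lemma}\label{local}
Let $F_1\subseteq F$ be compact, and let $\Gamma$ be a closed cone with $N(z)\xi\ne0$ for $z\in F_1$ and $\xi\in\Gamma\setminus\{0\}$. Let $(w_n)$ be bounded in $L^2\cap L^\infty(\R^d)$, converge weakly to zero, and have spectra in $\Gamma$. Then $u_nw_n\rightharpoonup0$ in $L^1(F_1)$.
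\end{lemma}

\begin{proof}
Assume $\|w_n\|_2+\|w_n\|_\infty\le1$. Take $z_0\in F_1$, and let $U\subseteq B$ be given by Lemma \ref{shell}. By compactness, it is enough to prove the convergence in $L^1(F\cap U)$.

For each fixed $j$, $E_jw_n\to0$ locally uniformly. We can thus choose $j_0(n)\to\infty$ slowly, and then $j_1(n)$ large, so that the uniformly bounded functions $w_n^\flat-w_n$ tend to zero in $L^2_{loc}$. Fix $\eps$, $\Lambda$ and $\varphi\in C_c^\infty(U)$ with $|\varphi|\le1$. For large $n$, let $\theta^n$ and $F_n'$ be given by Proposition \ref{test}.

We test \eqref{eq} with mollifications in $\la$ of $\varphi\theta^n$. Their $x$-derivatives converge uniformly, and mollification does not increase the norms which follow. The term with $P_n$ tends to zero by (i) and (ii) of the proposition, and the term with $G_n'$ by (iv). The term with $G_n''$ tends to zero since, for $s>0$, (i) gives $|\nabla_\la(\varphi\theta^n)|\le C_\varphi2^{-j_0s}$. Hence
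\begin{equation}\label{tested}
\int u_n\,\cL(\varphi\theta^n)\,dz\longrightarrow0 .
\end{equation}

Let $H=1+|f|+|\sigma|^2+\gamma^2\in L^{q'}(B)$. Under (b2) we have $\sigma=\tilde\sigma$ on $B$. Under (b1), $\theta_j^n$ is supported where $\dist(z,F)\le C2^{-j/2}$, by Lemma \ref{geom}(ii). In both cases (i) gives $|\theta^n|+|\sigma\nabla\theta^n|\le C(1+\gamma)2^{-j_0/2}$, so that
\begin{equation}\label{comm}
|\cL(\varphi\theta^n)-\varphi\cL\theta^n|\le C_\varphi2^{-j_0/2}H .
\end{equation}
By (i) we also have $|\tilde\sigma\nabla^2\theta_j^n|\le C2^{j/2}$ and $|\nabla^2\theta_j^n|\le C2^j$. Therefore
\[
|(a-\tilde a):\nabla^2\theta_j^n|\le C\bigl(2^{j/2}|\sigma-\tilde\sigma|+2^j|\sigma-\tilde\sigma|^2\bigr).
\]
Summing over the $j$ with $2^{j/2}\dist(z,F)\le C$, we get $|(a-\tilde a):\nabla^2\theta^n|\le CH\one_{B\setminus F}$. Moreover, $|f-f_\eps|\le\eps$ a.e.~on $F$. Together with (ii) and (iii), this shows that a.e.~on $U$
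\[
|\cL\theta^n-w_n^\flat|\le C2^{-j_0/2}+C\Lambda\eps+C\one_{F\setminus F_n'}+C\Lambda H\one_{U\setminus F}.
\]
We insert this and \eqref{comm} into \eqref{tested}, let $n\to\infty$, and then let $\eps\to0$. With $\omega(t)=\sup\{\int_A|u_n|:n\geq1,\ A\subseteq B,\ \meas A\le t\}$, the result is
\[
\limsup_{n\to\infty}\Bigl|\int\varphi u_nw_n\,dz\Bigr|\le C\omega(C\Lambda^{-2})+C\Lambda\sup_n\int_{U\setminus F}|\varphi|H|u_n|\,dz ,
\]
where $C$ is independent of $\varphi$ and $\Lambda$.

Let $\varphi_0$ be measurable, $|\varphi_0|\le1$, and let $\varphi$ tend to $\varphi_0\one_{F\cap U}$ almost everywhere. By equi-integrability both integrals converge uniformly in $n$, and the last term disappears. Letting $\Lambda\to\infty$, we obtain $\int_{F\cap U}\varphi_0u_nw_n\,dz\to0$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}:}
Let $(v_n(x))$ be supported in a fixed compact set, with $|v_n|\le1$ and $v_n\rightharpoonup0$. We claim that
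\begin{equation}\label{claim}
u_nv_n\rightharpoonup0\quad\text{in }L^1(B).
\end{equation}
Passing to a subsequence, we may assume that $u_nv_n\rightharpoonup\Phi$ in $L^1(B)$ and that $(v_n)$ has an H-measure $\mu$. It suffices to show that $\Phi=0$ on each set $F$ from Lemma \ref{lusin}.

Fix $\delta>0$. Take a grid of half-open cubes $Q\times I\subset\R^d\times\R^m$, so fine that the diameter of each cube and the oscillation of $N$ on its closure are less than $\delta$. In each of the finitely many cubes which meet $F$, choose a point $z_{QI}$. Apply Lemma \ref{correct} to $N(z_{QI})$ and $\one_Qv_n$, and denote the result by $w_n^{QI}$. By Theorem \ref{Hm},
\begin{equation}\label{mass}
\limsup_{n\to\infty}\|\one_Qv_n-w_n^{QI}\|_2^2\le C_d^2\,\mu\bigl(Q\times\{|N(z_{QI})\xi|\le2\delta\}\bigr).
\end{equation}
Along a subsequence each $(w_n^{QI})$ converges weakly, and we subtract its limit. This preserves the condition on the spectrum and at most doubles the $L^\infty$ bound. It also preserves \eqref{mass}, because $\one_Qv_n\rightharpoonup0$. Lemma \ref{local} now applies, with $F_1=F\cap\overline{Q\times I}$.

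Define $e_n=v_n-w_n^{QI}$ on $F\cap(Q\times I)$. Then $|e_n|\le1+2C_d$ and $u_ne_n\rightharpoonup\Phi$ in $L^1(F)$. Multiplying \eqref{mass} by $\meas I$ and summing, we get
\begin{gather*}
\limsup_{n\to\infty}\|e_n\|_{L^2(F)}^2\le C_d^2\,(\mu\otimes d\la)(A_\delta),\\
A_\delta=\{(x,\xi,\la):\ \dist(z,F)\le\delta,\ |N(z)\xi|\le3\delta\}.
\end{gather*}
Consequently, for every $M>0$,
\[
\int_F|\Phi|\le(1+2C_d)\sup_n\int_{F\cap\{|u_n|>M\}}|u_n|+C_dM\bigl(\meas F\cdot(\mu\otimes d\la)(A_\delta)\bigr)^{1/2}.
\]
As $\delta\to0$, the compact sets $A_\delta$ decrease to $A_0=\{z\in F,\ N(z)\xi=0\}$. By Lemma \ref{lusin} and \eqref{nd}, for a.e.~$x$ and every $\xi$ the $\la$-section of $A_0$ is negligible. Since the $x$-marginal of $\mu$ is absolutely continuous, Fubini's theorem gives $(\mu\otimes d\la)(A_0)=0$. Letting $\delta\to0$ and then $M\to\infty$ proves \eqref{claim}.

Now let $K\subset\Omega$ be compact and $U_n=\int\rho u_n\,d\la$. Choose measurable $V_n$ with $|V_n|\le\one_K$ and $V_nU_n=|U_n|$ on $K$. Any subsequence has a further subsequence along which $(V_n)$ converges weakly-$\star$ to some $V$. With $v_n=(V_n-V)/2$,
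\[
\int_K|U_n|\,dx=\int_{K\times S}\rho\,u_n(2v_n+V)\,dz\longrightarrow0
\]
by (a) and \eqref{claim}, applied to finitely many boxes which cover $K\times\supp\rho$. Hence the whole sequence converges. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{cor}:}
We work on a relatively compact product of open subsets of $\Omega$ and $S$. Let $\zeta_n$ be mollifiers in $\la$ whose widths $t_n$ tend to zero so slowly that $P_{n,\alpha}*\pa^\alpha\zeta_n\to0$ in $L^1$ for $|\alpha|\le l$. As $a$ is independent of $\la$, the functions $u_n*\zeta_n$ solve \eqref{eq} with $G_n=0$ and
\[
P_n=\sum_\alpha P_{n,\alpha}*\pa^\alpha\zeta_n+f\,(u_n*\zeta_n)-(fu_n)*\zeta_n .
\]
The $L^1$ norm of the last difference is at most $\sup_{|\tau|\le t_n}\int|f(x,\la+\tau)-f(x,\la)|\,|u_n|\,dz$, the integral being over a fixed compact set. For $q>1$ this tends to zero by continuity of translations in $L^{q'}$. For $q=1$ it does so because the increments of $f$ are bounded and tend to zero in measure, while $(u_n)$ is equi-integrable.

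The sequence $(u_n*\zeta_n)$ satisfies (a), so Theorem \ref{main} applies to it. The same translation argument, with $\rho$ in place of $f$, gives $\int\rho\,(u_n*\zeta_n-u_n)\,d\la\to0$ in $L^1_{loc}$. \qed

\section{Optimality of the assumptions}\label{sec:sharp}

The diffusion in our example vanishes on a Cantor set of positive measure, on which the solutions oscillate in phase. The source needed to maintain these oscillations is cancelled, on average, by the diffusion in the nearby gaps.

\medskip
\noindent\textbf{Proof of Theorem \ref{sharp}:}
Let $\zeta(\tau)=\exp\bigl(\frac{16}3-\frac1{\tau(1-\tau)}\bigr)$ on $(0,1)$, and $\zeta=0$ elsewhere. All positive powers of $\zeta$ are smooth, and $\zeta\ge1$ on $[1/4,3/4]$. Put $\eps_n=4^{-n}$. Let $l_n$ be reciprocals of integers and let $\omega_n\to\infty$; both sequences are chosen below. With $\delta_n=\eps_nl_n$, define
\[
\alpha=\sum_{n\ge1}\alpha_n,\qquad
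\alpha_n(\la)=\frac1{\eps_n\omega_n}\sum_{j=0}^{1/l_n-1}\zeta\Bigl(\frac{\la-jl_n}{\delta_n}\Bigr).
\]
The set $\mathcal C=\{\la\in[0,1]:\alpha(\la)=0\}$ has measure at least $1-\sum\eps_n=2/3$.

Let $I_{n,j}=[jl_n,(j+1)l_n)$ and $A_{n,j}=jl_n+[\delta_n/4,3\delta_n/4]$. On $A_{n,j}$ we have $\omega_n\alpha\ge1/\eps_n$. Set
\[
V_n=\one_{\mathcal C}-\sum_j\frac{\meas(\mathcal C\cap I_{n,j})}{\meas A_{n,j}}\,\one_{A_{n,j}},\qquad
U_n=\frac{V_n}{i(1+\la)+\omega_n\alpha},
\]
both being zero outside $[0,1]$. Then $U_n=-i/(1+\la)$ on $\mathcal C$, $|U_n|\le2$ on the sets $A_{n,j}$, and $U_n=0$ elsewhere. As $V_n$ has mean zero on each $I_{n,j}$, we have $|\int_0^\la V_n|\le2l_n$. The functions
\[
u_n=\operatorname{Re}\bigl(e^{i\omega_n(t+y)}U_n(\la)\bigr),\qquad
G_n=\operatorname{Re}\Bigl(\omega_ne^{i\omega_n(t+y)}\int_0^\la V_n\Bigr)
\]
solve \eqref{model}, and $u_n\rightharpoonup0$ weakly-$\star$. On the other hand,
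\[
\int u_n\,d\la=\sin(\omega_n(t+y))\int_{\mathcal C}\frac{d\la}{1+\la}+O(\eps_n)
\]
has no strongly convergent subsequence. By interpolation between $s=0$ and $s=1$, the local $H^{-s,r}$ norms of $e^{i\omega_n(t+y)}$ are $O(\omega_n^{-s})$. Those of $G_n$ are therefore $O(\omega_n^{1-s}l_n)$, uniformly in $\la$.

If $s=1$, take $l_n=1/n$, and $\omega_n\geq n$ so large that $\|\alpha_n\|_{C^n}\le2^{-n}$. This proves (ii).

If $s<1$, let $\nu=1-s$ and $\omega_n=(\eps_n/l_n)^{1/\nu}$. Then $\omega_n^{1-s}l_n=\eps_n$ and $(\eps_n\omega_n)^{-1}=\eps_n^{-1-2/\nu}\delta_n^{1/\nu}$. By the concavity of $\varpi$,
\[
|\alpha_n^\nu(\la)-\alpha_n^\nu(\la')|\le C\eps_n^{-3}\min\{\delta_n,|\la-\la'|\}\le C\eps_n^{-3}\frac{\delta_n}{\varpi(\delta_n)}\,\varpi(|\la-\la'|).
\]
Choose $l_n\le2^{-n^2}$ so small that $C\eps_n^{-3}\delta_n/\varpi(\delta_n)\le2^{-n}$. Then $\omega_n\to\infty$. Since $\alpha^\nu$ is the $\ell^{1/\nu}$ norm of the sequence $(\alpha_n^\nu)$, it has the modulus $\varpi$. Finally, the norms $\|\alpha_n\|_{C^\tau}\le C_\tau\eps_n^{-1-2/\nu}\delta_n^{1/\nu-\tau}$ are summable for $\tau<1/\nu$. \qed

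\begin{remark}\label{supp}
The solutions can be made compactly supported, as required in \cite{EMM}. Multiplication by a cut-off $\varphi(t,y)$ adds to the source the terms
\[
(\pa_t\varphi+\la\pa_y\varphi+\alpha\pa_y^2\varphi)u_n-2\pa_y(\alpha u_n\pa_y\varphi).
\]
The first one is the $t$-derivative of a function of size $O(1/\omega_n)$, and $\alpha u_n\to0$ in $L^2_{loc}$. Thus they have the form $\Div_{t,y}P_n$ with $P_n\to0$ in $L^2_{loc}$.
\end{remark}

\section{Appendix}

\noindent\textbf{Proof of Lemma \ref{geom}:}
The bound on $\nabla\sigma$ and \eqref{reg} can be written as
\begin{align}
h^{1/2}|\sigma(x',\la)\xi-\sigma(x,\la)\xi|&\le Ch^{-1/2}|x-x'|\;h|\xi|,\notag\\
\bigl|(h|\sigma(x,\la')\xi|^2)^\nu-(h|\sigma(x,\la)\xi|^2)^\nu\bigr|&\le Ch^{-\nu}|\la-\la'|\,(h|\xi|)^{2\nu}.\label{app}
\end{align}
These give (i). If $|\la-\la'|\le h^\nu$, both terms on the left of \eqref{app} are at most $C|R_h(z)\xi|^{2\nu}$. The mean value theorem for $y\mapsto y^{1/\nu}$ then gives
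\[
h|(a(x,\la')-a(x,\la))\xi\cdot\xi|\le Ch^{-\nu}|\la-\la'|\,|R_h(z)\xi|^2,
\]
which is (iv). Statement (iii) is immediate.

The last inequality in (ii) follows from $|R_h|\le Ch^{1/2}$. By this inequality and (i), along a curve of length $l$ starting at $z$ the matrix $\bR_h$ is comparable with $\bR_h(z)$ up to a factor $C(1+l)^{1/\nu}$. Along the segment $[z,z']$ it is comparable with $\bR_h(z)$ up to a factor $C(1+t)^{1/\nu}$. This gives the other two inequalities.

For (v), let $\chi_0$ be the analogue of $\chi$ on $\R^{d+m}$, and put
\[
k_h(z,z')=\chi_0\bigl(\bR_h(z')^{-1}(z-z')\bigr)/\det\bR_h(z').
\]
By (i) and (ii), on the support of $k_h$ we have $\varrho_h(z,z')\le C_1$, and $\bR_h(z)$ and $\bR_h(z')$ are comparable. Moreover, $k_h(z,z')=1/\det\bR_h(z')$ for $z'\in z+\bR_h(z)B(0,1/C)$. Hence $\int k_h\,dz'\ge1/C$, while the integrals in $z'$ of $k_h$, $|\bR_h(z)\nabla_zk_h|$ and $|\bR_h(z)\nabla_z^2k_h\,\bR_h(z)|$ are at most $C$. The function
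\[
\phi(z)=\int_{\{\varrho_h(z',F)\le C_1+1\}}k_h(z,z')\,dz'\Big/\int_{\R^{d+m}}k_h(z,z')\,dz'
\]
has the required properties. \qed

\medskip
\noindent\textbf{Proof of Lemma \ref{correct}:}
Fix a smooth $\zeta:[0,1]\to[0,1]$ which equals $1$ on $[0,1/2]$ and $0$ on $[4/5,1]$, and let
\[
\psi(\xi)=\zeta\Bigl(\frac{|N\xi|^2}{|N\xi|^2+\delta^2|\xi|^2}\Bigr),\qquad\cT=\psi(D).
\]
Then $\psi=1$ outside $\Gamma$, and $\psi=0$ where $|N\xi|\ge2\delta|\xi|$. In the variable $\eta=(N^TN+\delta^2I_d)^{1/2}\xi$ the symbol becomes $\zeta(A\eta\cdot\eta/|\eta|^2)$ with $0\le A\le I_d$. The two asserted inequalities are invariant under linear changes of variables. We may thus assume that $\cT$ is a Calder\'on--Zygmund operator whose constants depend only on $d$. The same then holds for all constants below.

Let $\eps=\|\cT v\|_2$. If $\eps=0$, take $w=v$. Otherwise let $\mathcal Z=\{g\in L^2:\hat g=0\text{ a.e.~on }\Gamma\}$, so that $\cT g=g$ for $g\in\mathcal Z$. We claim that
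\begin{equation}\label{dual}
\Bigl|\int g\bar v\Bigr|\le CM,\qquad M:=\|g_1\|_1+\eps\|g_2\|_2,
\end{equation}
whenever $g=g_1+g_2\in\mathcal Z$ with $g_1\in L^1\cap L^2$ and $g_2\in L^2$.

This is clear for $g_1=0$, since $\cT$ is self-adjoint. Otherwise take the Calder\'on--Zygmund decomposition \cite{Gra} of $g_1$ at the height $\|g_1\|_1/\eps^2$. It provides $g_1=g_0+b$ and a set $O$, the union of the enlarged cubes, with
\[
\|g_0\|_2\le C\|g_1\|_1/\eps,\qquad\meas O\le C\eps^2,\qquad\|\cT b\|_{L^1(\R^d\setminus O)}\le C\|g_1\|_1 .
\]
Put $g_3=g_0+g_2$. Then $\eps\|g_3\|_2\le CM$ and $g=\cT b+\cT g_3$. On $O$ we use the identity $\cT b=g_1+g_2-\cT g_3$, which gives
\[
\|\cT b\|_{L^1(O)}\le\|g_1\|_1+(\meas O)^{1/2}(\|g_2\|_2+\|g_3\|_2)\le CM .
\]
Hence $|\int g\bar v|\le\|\cT b\|_1+\|g_3\|_2\|\cT v\|_2\le CM$, which is \eqref{dual}.

The infimum of $M$ over all decompositions of $g$ is a seminorm on $L^2$. By the Hahn--Banach theorem, the functional $g\mapsto\int g\bar v$ extends from $\mathcal Z$ to $L^2$ with the same bound. The extension is represented by a function $e$ with $\|e\|_2\le C\eps$ and $\|e\|_\infty\le C$. The function $w=v-e$ is orthogonal to $\mathcal Z$, so its spectrum lies in $\Gamma$. \qed

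\end{document}
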